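# Non-Perturbative Comparison of Metric and Palatini Scalar-Tensor Gravity in the Solar System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metric and Palatini versions of one scalar-tensor action are compared in the weak-field regime, for extended sources and without expanding the coupling or the potential in the scalar field. The theories considered include Yukawa-suppressed, chameleon, symmetron and dilaton models. For sources of any shape we obtain a sharp pointwise bound on the Palatini fifth-force potential in terms of the metric one. For a spherical body with a non-increasing density profile we prove that $1-\hat\gamma\le 2C(1-\gamma)$, where $\hat\gamma$ and $\gamma$ are the Palatini and metric values of the post-Newtonian parameter. The factor $C$ is explicit and tends to one as $\gamma\to1$, uniformly in the coupling and the potential. The number 2 is optimal, and it becomes 1 in Brans-Dicke theory. A strongly coupled symmetron deviates from General Relativity almost twice as much in the Palatini formalism as in the metric one, which reverses the ordering found at linear order.

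## 1 Introduction

Scalar fields coupled to curvature are among the main candidates for the cause of cosmic acceleration [1, 2]. Such a coupling makes the predictions depend on whether the connection is fixed to be Levi-Civita (the metric formalism) or varied independently (the Palatini formalism). Once the connection is eliminated, the two theories differ by a kinetic term for the scalar [3, 4]. Both must satisfy the Cassini bound on the parametrised post-Newtonian (PPN) parameter $\gamma$ [5].

In the metric formalism, the post-Newtonian limit with a massive scalar has been computed for point masses, homogeneous spheres and fluid bodies [6–8]. Chameleon, symmetron and dilaton models [9–11] need a different treatment, because the scalar equation remains non-linear when gravity is weak. Their PPN parameters have been obtained by matching linearised solutions [12] or by expanding within screened regions [13]. The same non-linearity has recently been shown to change the bounds on scalars with a compact field range [14].

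The closest work is that of Karam, Sánchez López and Terente Díaz [15], who treat both formalisms. They Taylor-expand the functions in the action and take a point source. They conclude that stronger Yukawa suppression can make the Palatini theory much less constrained, that the difference is usually small in Brans-Dicke theory, and that Palatini $f(\hat R)$ gravity has no exterior fifth force. Extended bodies and non-linear screening lie outside their analysis.

Here the comparison of $\gamma$ is made without the Taylor expansion and without the point source. The main result, Eqs. (3.7) and (3.10), is that passing to the Palatini formalism can at most double a small deviation of $\gamma$ from unity, up to an explicit correction. Doubling does occur, so a Palatini advantage at strong coupling is not a general rule. We use standard maximum principles [16] and a convexity property familiar from sublinear elliptic equations and optimal transport [17, 18]. To our knowledge, the inequalities between the formalisms are new.

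Sec. 2 sets up the equations and the class of theories. Sec. 3 derives the bounds, Sec. 4 applies them to the Solar System, and Sec. 5 concludes. Apps. A–D contain the longer proofs.

We set the speed of light to one and use the signature $(-+++)$. Hats mark Palatini quantities, and a prime denotes differentiation of a function with respect to its argument.

## 2 Scalar-Tensor Gravity with a Non-Linear Scalar Sector

### 2.1 Action and Weak-Field Equations

The action is that of Ref. [15],

$$
S=\frac12\int d^4x\sqrt{-g}\left[\frac{A(\Phi)}{8\pi G}\hat R-B(\Phi)(\partial\Phi)^2-2V(\Phi)\right]+S_{\rm m}[g_{\mu\nu},\Psi], \tag{2.1}
$$

with $\hat R$ replaced by the Levi-Civita curvature in the metric formalism. We assume $A>0$, $B>0$ and $A'\ne0$ on the range of the field. With $A_0$ the value of $A$ at infinity, define

$$
\psi=\frac12\left(1-\frac{A_0}{A}\right),\qquad W=\frac{4\pi GA_0V}{A^2},\qquad \hat\alpha=\frac{A'^2}{16\pi GAB},\qquad \alpha=\frac{\hat\alpha}{1+3\hat\alpha}. \tag{2.2}
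$$

We regard $W$, $\hat\alpha$ and $\alpha$ as functions of $\psi$, and write $w=W'(\psi)$. Setting $g_{\mu\nu}=(1-2\psi)\tilde g_{\mu\nu}$, the metric theory becomes

$$
S=\frac{A_0}{4\pi G}\int d^4x\sqrt{-\tilde g}\left[\frac{\tilde R}{4}-\frac{(\tilde\partial\psi)^2}{2\alpha\,(1-2\psi)^2}-W\right]+S_{\rm m}.
$$

The Palatini theory has the same form with $\alpha$ replaced by $\hat\alpha$ [3, 4]. The rest of this subsection holds in either formalism.

Consider a static, non-relativistic source of density $\rho$, and put $\sigma=4\pi G\rho/A_0$ and $\nabla^2U=-\sigma$. As is usual for screened models [9, 10], we neglect $U$ and $\psi$ against unity but keep $\alpha(\psi)$ and $w(\psi)$ unexpanded, since they may vary on very small scales in $\psi$. The scalar equation is then

$$
\nabla^2\psi-\frac{\alpha'}{2\alpha}|\nabla\psi|^2=\alpha\,(w-\sigma),\qquad \psi\to0\ \text{ at infinity}. \tag{2.3}
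$$

The metric is $g_{00}=-1+2(U+\psi)$, $g_{ij}=[1+2(U-\psi)]\delta_{ij}$, so that

$$
G_{\rm eff}=\frac{G}{A_0}(1+\epsilon),\qquad \gamma=\frac{1-\epsilon}{1+\epsilon},\qquad \epsilon\equiv\frac{\psi}{U}. \tag{2.4}
$$

Linearising Eq. (2.3) for a point mass gives $\epsilon=\alpha(0)e^{-m_\varphi r}$ with $m_\varphi^2=\alpha(0)w'(0)$. This is the result of Ref. [15]. All statements below are exact properties of Eq. (2.3).

Two other forms of that equation will be used. With $\chi=\int_0^\psi\alpha^{-1/2}$, $u=\int_0^\psi\alpha^{-1}$ and $b=-\alpha'/2$, they read

$$
\nabla^2\chi=\sqrt\alpha\,(w-\sigma),\qquad \nabla^2u=b\,|\nabla u|^2+w-\sigma. \tag{2.5}
$$

### 2.2 Admissible Theories

We call a theory *admissible* if $\hat\alpha$ and $w$ are smooth on an interval $0\le\psi<\psi_*\le\infty$ and satisfy three conditions:

1. The coupling $\hat\alpha$ is positive, non-increasing and concave.
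2. One has $W(0)=w(0)=0$ and $w'(0)>0$, and $w(\psi)/\psi$ is non-decreasing.
3. Either $w\to\infty$ as $\psi\to\psi_*$, or both functions extend smoothly to a finite $\psi_*$ with $\hat\alpha(\psi_*)=0$.

No restriction is placed on the size of the coupling or of the mass. Table 1 lists examples. In each of them $w$ is convex, so $w/\psi$ is non-decreasing.

| Model | $\hat\alpha\propto$ | $w\propto$ |
|---|---|---|
| Linear $A$, $B=1$, quadratic $V$ | $1-2\psi$ | $\psi$ |
| Brans-Dicke, quadratic $V$ | $1$ | $\psi$ |
| Inverse-power chameleon [9] | $1$ | $(1-y)^{-n-1}-1$ |
| Symmetron [10] | $1-y$ | $y$ |
| Dilaton [11] | $1-y$ | $e^{-\lambda\sqrt{1-y}}/\sqrt{1-y}-e^{-\lambda}$ |
| Periodic scalar [14], coupled universally | $1-y^2$ | $y/\sqrt{1-y^2}$ |

*Table 1. Admissible theories, with $y=\psi/\psi_*$ and $n,\lambda>0$. For the chameleon and the dilaton, the ambient density is absorbed into $W$ and $\rho$ is the excess density.*

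The map $\hat\alpha\mapsto\hat\alpha/(1+3\hat\alpha)$ is increasing and concave, so $\alpha$ also satisfies condition 1. Hence $b$ and $\hat b$ are non-decreasing, and at equal arguments

$$
0\le b=\frac{\hat b}{(1+3\hat\alpha)^2}\le\hat b,\qquad u(\psi)=\hat u(\psi)+3\psi. \tag{2.6}
$$

The source $\sigma\ge0$ is taken to be non-zero, Hölder continuous and compactly supported. App. A shows that Eq. (2.3) then has exactly one solution with values in $[0,\psi_*)$. From now on, $\psi$ and $\hat\psi$ denote the metric and Palatini solutions for the same action and the same source. Hatted functions are evaluated on $\hat\psi$ unless another argument is shown.

## 3 The Parameter $\gamma$ beyond Linear Order

### 3.1 Sources of Arbitrary Shape

Suppose that $\hat u(\hat\psi)-u(\psi)$ had a positive maximum. At that point $\hat\psi>\psi$ and $\nabla\hat u=\nabla u$. Eqs. (2.5) and (2.6) would give

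$$
\nabla^2(\hat u-u)=[\hat b(\hat\psi)-b(\psi)]\,|\nabla u|^2+w(\hat\psi)-w(\psi)>0,
$$

which is impossible at a maximum. Therefore $\int_\psi^{\hat\psi}\hat\alpha^{-1}\le3\psi$. Since $\hat\alpha$ is non-increasing,

$$
\hat\psi\le[1+3\hat\alpha(\psi)]\,\psi \tag{3.1}
$$

everywhere. Equality is approached for constant coupling and vanishing mass.

The Palatini fifth force is also never the weaker one in mean square. Eq. (2.3) is the Euler-Lagrange equation of

$$
E[f]=\int d^3x\left[\frac{|\nabla f|^2}{2\alpha(f)}+W(f)-\sigma f\right].
$$

The integrand is convex in $(f,\nabla f)$, because $W$ is convex and $\alpha$ is concave. The solutions decay exponentially, so $\psi$ minimises $E$ and $\hat\psi$ minimises $\hat E$. Add the inequalities $E[\psi]\le E[\hat\psi]$ and $\hat E[\hat\psi]\le\hat E[\psi]$, and use $E-\hat E=\frac32\int|\nabla f|^2$. This gives

$$
\int d^3x\,|\nabla\psi|^2\le\int d^3x\,|\nabla\hat\psi|^2. \tag{3.2}
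$$

Moreover, $E[\psi]\le E[0]=0$ bounds the energy of the scalar field by $M\max\psi$, where $M$ is the mass of the source. This justifies neglecting that energy in the equation for $U$ when $\psi\ll1$.

Eq. (3.1) becomes uninformative for $\hat\alpha\gg1$, which is where the formalisms differ most. We next derive a bound that does not depend on $\hat\alpha$.

### 3.2 Spherical Sources

Let $\sigma(r)$ be non-increasing, positive for $r<R$ and zero for $r\ge R$. Let $\mu(r)$ be the fraction of the mass lying outside radius $r$. Both scalar profiles are then non-increasing (App. A). Define

$$
q=-r^2\psi'(r),\qquad \eta=\frac{\psi'(r)}{U'(r)}, \tag{3.3}
$$

so that $\eta$ is the metric fifth force in units of the Newtonian force.

Two ingredients are needed. The first, proved in App. B, constrains the metric solution wherever the Palatini one exceeds it by a fixed factor. Let $\Lambda>1$ and $c=\Lambda/(\Lambda-1)$. If $\hat\psi\ge c\psi$ on $[r_a,r_b]$, then

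$$
q(r_a)+\frac1{3\Lambda}\int_{r_a}^{r_b}\sigma\,r^2dr\le\Lambda\,q(r_b). \tag{3.4}
$$

The second, proved in App. C, limits the growth of $\hat\psi/\psi$ in vacuum. For $r_2\ge R$ and any $C\ge1$,

$$
\hat\psi(r_2)\le C\psi(r_2)\quad\Longrightarrow\quad\hat\psi(r)\le2C\psi(r)\ \text{ for all } r\ge r_2. \tag{3.5}
$$

If $\hat\alpha$ is constant, the factor 2 in Eq. (3.5) can be dropped.

The main result is the following. *Fix $r>R$, and choose any $\Lambda>1$ and $0<R_s<R$ such that*

$$
\mu(R_s)\ge3\Lambda^2\eta(r). \tag{3.6}
$$

*Then, in every admissible theory,*

$$
\hat\psi(r)\le2C\,\psi(r),\qquad C=\frac{\Lambda}{\Lambda-1}\left[1+\Lambda\,\frac{R/R_s-1}{1-R/r}\right]. \tag{3.7}
$$

*By Eq. (2.4), it follows that $1-\hat\gamma(r)\le2C\,[1-\gamma(r)]$. For constant $\hat\alpha$, both bounds hold with $C$ in place of $2C$.*

To prove this, assume $\hat\psi(r)>c\psi(r)$, since otherwise there is nothing to show. Let $[r_1,r]$ be the largest interval ending at $r$ on which $\hat\psi\ge c\psi$. If $r_1\ge R$, then $\hat\psi(r_1)=c\psi(r_1)$, and Eq. (3.5) gives the claim because $c\le C$.

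If $r_1<R$, Eq. (3.4) on $[r_1,r]$ gives $\mu(r_1)\le3\Lambda^2\eta(r)$. Hence $r_1\ge R_s>0$, and again $\hat\psi(r_1)=c\psi(r_1)$. Let $q_{\max}$ be the maximum of $q$ on $[r_1,R]$. By Eq. (3.4), $q\ge q_{\max}/\Lambda$ throughout $[R,r]$. Integrating $\psi'=-q/r^2$ over the two intervals gives

$$
\psi(r_1)-\psi(R)\le q_{\max}\left(\frac1{R_s}-\frac1R\right),\qquad \psi(R)\ge\frac{q_{\max}}{\Lambda}\left(\frac1R-\frac1r\right).
$$

It follows that $\hat\psi(R)\le\hat\psi(r_1)=c\psi(r_1)\le C\psi(R)$. Eq. (3.5) with $r_2=R$ completes the proof.

Condition (3.6) can be checked from $\gamma(r)$ alone. App. A shows that, in the metric formalism,

$$
\eta\le\epsilon\left[1+\frac{r}{r-R}\left(\pi+\ln\frac{r}{3R\epsilon}\right)\right]. \tag{3.8}
$$

### 3.3 The Optimal Constant

Fix the body and the radius $r$. Let $\Gamma(\epsilon_0)$ be the supremum of $\hat\psi(r)/\psi(r)$ over all admissible theories whose metric solution has $\epsilon(r)\le\epsilon_0$.

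As $\epsilon_0\to0$, Eq. (3.8) forces $\eta\to0$ uniformly over these theories. We may therefore let $R_s\to R$ at fixed $\Lambda$, and afterwards let $\Lambda\to\infty$. This sends $C$ to 1. If the density vanishes as $(R-r)^n$ at the surface, the choice $\Lambda=\eta^{-1/(2n+4)}$ gives the rate $C=1+O(\eta^{1/(2n+4)})$.

For a lower bound, take

$$
\hat\alpha=a\left(1-\frac{\psi}{\psi_*}\right)^{2-2/N},\qquad w=\frac{\psi}{a^2R^2},\qquad N\ge2.
$$

This corresponds to a coupling $A-1\propto-\Phi^N$ at small $\psi_*$. The case $N=2$ is the symmetron, which is admissible. App. D shows that, as $a\to\infty$ at fixed $\psi_*$,

$$
\hat\psi(r)\to\psi_*\left[1-\left(1-\frac Rr\right)^N\right],\qquad \psi(r)\le\psi_*\frac Rr\left(1+\frac{N}{\sqrt{3a}}\right). \tag{3.9}
$$

For any $\psi_*<\epsilon_0U(R)$, the metric solution satisfies $\epsilon\le\epsilon_0$ once $a$ is large. Taking $N=2$, we conclude that

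$$
\Gamma(\epsilon_0)\ge2-\frac Rr\ \text{ for every }\epsilon_0>0,\qquad \lim_{\epsilon_0\to0}\Gamma(\epsilon_0)\le2. \tag{3.10}
$$

Thus 2 is the best constant valid at all distances. For the Sun observed at 1 AU, the limit lies between 1.995 and 2.

For $N>2$ the coupling is not concave, and the lower bound on $\hat\psi/\psi$ from Eq. (3.9) approaches $N$ at large $r/R$. Concavity therefore cannot be omitted from condition 1.

## 4 Solar-System Constraints in the Two Formalisms

### 4.1 The Cassini Bound

Ref. [15] imposes $\gamma>1-2\times10^{-6}$ at $r=1\,{\rm AU}\simeq215R_\odot$, which amounts to $\epsilon\lesssim10^{-6}$. For a metric theory that meets this bound, Eq. (3.8) gives $\eta\le2.3\times10^{-5}$.

Suppose that the outer tenth of the radius contains at least $10^{-3}$ of the mass, as it does in standard solar models [19]. Then $\Lambda=3.5$ and $R_s=0.9R$ satisfy Eq. (3.6) and give $C<1.95$. Hence

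$$
1-\hat\gamma\le3.9\,(1-\gamma)<7.8\times10^{-6}. \tag{4.1}
$$

This holds for every admissible coupling and potential, with or without screening. The right-hand side is about one third of the Cassini standard deviation, $2.3\times10^{-5}$. For a sphere that is homogeneous up to a thin surface layer, the choice $\Lambda=12$ lowers the factor from 3.9 to 2.3.

No such bound holds in the opposite direction. The linear solutions of Ref. [15] already make $\hat\psi/\psi$ arbitrarily small.

### 4.2 Particular Theories

#### 4.2.1 Non-Minimal Coupling

Take $B=1$, $A=1-8\pi G\xi\Phi^2$ with $\xi>0$, and $V=\lambda(\Phi^2-v^2)^2/4$. Eq. (2.2) gives, exactly,

$$
\hat\alpha=\frac{4\xi}{A_0}(\psi_*-\psi),\qquad \psi_*=4\pi G\xi v^2,\qquad w\propto\lambda\psi.
$$

This is the extremal family of Sec. 3.3. Choose $\psi_*$ slightly below $10^{-6}U(R_\odot)$, with $\xi$ large and $\lambda$ small. By Eq. (3.9), the metric theory meets the criterion of Ref. [15], while the Palatini theory violates it by nearly a factor of two. This happens at $\hat\alpha\gg1$, where the linear analysis favours the Palatini formalism. The weak-field assumption is well satisfied, since both profiles lie below $\psi_*\sim10^{-12}$.

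The origin of the factor is simple. In both theories the screened body holds the field near $\Phi=0$. Outside it, the Palatini equation makes $\Phi$ harmonic. In the metric theory the extra kinetic term dominates, and it is $\Phi^2$ that is harmonic.

#### 4.2.2 Brans-Dicke Theory

For constant $\omega>0$ one has $\hat\alpha=1/(2\omega)$, and Eq. (3.1) has a counterpart from below. Let $\psi_{\max}$ be the maximum of $\psi$, and put $f=\psi\,(\psi/\psi_{\max})^{3\hat\alpha}$. This is a convex function of $\psi$ with $f\le\psi$, so condition 2 gives

$$
\nabla^2f\ge\hat\alpha\,\frac f\psi\,[w(\psi)-\sigma]\ge\hat\alpha\,[w(f)-\sigma].
$$

The maximum principle then yields $f\le\hat\psi$. For any source and any admissible potential,

$$
\left(\frac{\psi}{\psi_{\max}}\right)^{3/(2\omega)}\le\frac{\hat\psi}{\psi}\le1+\frac{3}{2\omega}. \tag{4.2}
$$

The agreement at large $\omega$ found in Ref. [15] therefore survives chameleon screening.

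For spherical bodies and arbitrary $\omega>0$, Eq. (3.7) holds without the factor 2. The limit of $\Gamma$ within this subclass is then exactly 1, since a weakly coupled field of vanishing mass has $\hat\psi/\psi\to1+3\hat\alpha$.

#### 4.2.3 The $f(R)$ Limit

Scaling $B$ to zero at fixed $A$ and $V$ turns the Palatini action into that of $f(\hat R)$ gravity. At the maximum of $\hat\psi$ one has $w(\hat\psi)\le\sigma$, and so $\hat\psi\le\sigma(0)/w'(0)$ for the spherical bodies of Sec. 3.2. Eq. (A.3) then gives

$$
\hat\psi(r)\le\frac{e^{\pi}\sigma(0)}{w'(0)}\,e^{-\hat m_\varphi(r-R)},\qquad \hat m_\varphi^2=\hat\alpha(0)w'(0). \tag{4.3}
$$

Since $\hat m_\varphi^2\propto1/B$, we obtain $\hat\gamma\to1$ outside the body at an exponential rate. The point-mass value of Ref. [15] is thus recovered as a limit for extended bodies with non-linear potentials.

## 5 Summary and Conclusions

We have compared the two formalisms using the full non-linear scalar equation in a weak gravitational field. For any source, the Palatini fifth-force potential obeys Eq. (3.1), and its force is at least as large as the metric one in mean square. Outside a spherical body, a small deviation of $\gamma$ from unity can grow by at most a factor $2C$ on passing to the Palatini formalism, where $C\to1$ as the deviation vanishes. The symmetron shows that 2 is optimal. A Cassini analysis of an admissible metric model therefore also limits the signal of its Palatini counterpart, without a second calculation.

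The results concern $\gamma(r)$ as defined in Ref. [15], at the same order in $U$ and for a prescribed density profile. The parameter $\beta$, which that work does not use in its constraints, has not been treated. Tachyonic potentials and couplings that grow inside matter are not covered. The factor 3.9 in Eq. (4.1) is an upper bound and is not claimed to be optimal.

## A Basic Properties of the Scalar Profile

This appendix applies to either formalism, apart from its last sentence.

**Uniqueness.** Let $\psi_1$ and $\psi_2$ be solutions. At a positive maximum of $u(\psi_1)-u(\psi_2)$, Eq. (2.5) makes the Laplacian of the difference positive, because $b$ is non-decreasing and $w$ is strictly increasing. Hence $\psi_1\le\psi_2$, and by symmetry the two coincide.

**Existence.** Use the equation for $\chi$. Zero is a subsolution. By condition 3 there is a constant supersolution: either a level at which $w\ge\max\sigma$, or $\chi(\psi_*)$, which is finite by concavity. The right-hand side is Lipschitz in $\chi$ between these levels, since $d\sqrt\alpha/d\chi=\alpha'/2$.

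Monotone iteration [20] gives a solution on each large ball, with zero boundary values. The maximum principle bounds it by $\sqrt{\alpha(0)}\,U$, and interior estimates give a limit on all of space. With the strong maximum principle we obtain

$$
0<\psi<\psi_*,\qquad \psi\le\alpha(0)\,U. \tag{A.1}
$$

Far from the source $\nabla^2\chi\ge\frac12m_\varphi^2\chi$, so $\chi$ and its gradient decay exponentially.

**Monotonicity.** For the sources of Sec. 3.2 the solution is radial, by uniqueness. Put $Q=-r^2d\chi/dr$, so that $Q'=r^2\sqrt\alpha\,(\sigma-w)$.

Suppose $Q<0$ on a maximal interval. This interval is bounded because $\psi>0$ tends to zero, and $Q$ vanishes at both ends. On it, $\sigma-w$ is decreasing and takes negative values arbitrarily close to the left end. Hence $Q$ decreases throughout, which is a contradiction. Thus $Q\ge0$. In vacuum $Q'<0$, so $Q>0$ there.

In vacuum, $\frac12(d\chi/dr)^2-W$ has derivative $-(2/r)(d\chi/dr)^2$ and vanishes at infinity. Therefore

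$$
Q^2\ge2r^4W(\psi),\qquad \frac{dQ^2}{dr}=2r^4\frac{dW(\psi)}{dr}. \tag{A.2}
$$

**Decay.** Fix $r>R$, and put $m^2=\alpha(0)\,w(\psi(r))/\psi(r)\ge m_\varphi^2$ and $D=\psi(R)/\psi(r)$. Between $R$ and $r$, write the field as $z\psi(r)$ with $1\le z\le D$. Concavity gives $\alpha\ge\alpha(0)(1-z/D)$, and condition 2 gives $2\alpha(0)W\ge m^2\psi(r)^2z(z-1)$. Since $\psi'^2\ge2\alpha W$ by Eq. (A.2),

$$
m(r-R)\le\int_1^D\frac{dz}{\sqrt{(1-z/D)\,z(z-1)}}=2K\!\left(\sqrt{1-1/D}\right)\le\pi+\ln D. \tag{A.3}
$$

Here $K$ is the complete elliptic integral of the first kind, and we used $K(k)+\ln\sqrt{1-k^2}\le\pi/2$ [21].

Beyond $r$ one has $\nabla^2\psi\le m^2\psi$. The profile therefore lies above the Yukawa profile of mass $m$ that matches it at $r$, which gives $\eta\le\epsilon(1+mr)$. In the metric formalism $\alpha(0)<1/3$, so Eq. (A.1) gives $D\le r/(3R\epsilon)$, and Eq. (3.8) follows.

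## B Flux Inequalities

Define $F=-r^2du/dr=q/\alpha\ge0$, and $\hat F$ likewise. By Eq. (2.5),

$$
F'=r^2[\sigma-w(\psi)]-\frac{bF^2}{r^2},\qquad \hat F'=r^2[\sigma-w(\hat\psi)]-\frac{\hat b\hat F^2}{r^2}. \tag{B.1}
$$

We first show that $\hat F\le F$ wherever $\hat\psi\ge\psi$. Suppose instead that $J=F-\hat F$ is negative at such a radius $r_+$. Let $(r_-,r_+]$ be the maximal interval ending at $r_+$ on which $J<0$. Since $J(0)=0$, we have $J(r_-)=0$. On this interval Eq. (2.6) gives

$$
\frac{d}{dr}\left[\hat u(\hat\psi)-\hat u(\psi)\right]=\frac{J}{r^2}+3\psi'<0,
$$

so $\hat\psi>\psi$ in its interior. There $\hat b(\hat\psi)\ge b(\psi)$ and $\hat F>F$, and consequently

$$
J'=r^2[w(\hat\psi)-w(\psi)]+\frac{\hat b\hat F^2-bF^2}{r^2}>0.
$$

This contradicts $J(r_+)<J(r_-)$.

Now let $\hat\psi\ge c\psi$ on $[r_a,r_b]$, and put $H=cF-\hat F$. Condition 2 gives $w(\hat\psi)\ge c\,w(\psi)$. Hence

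$$
H'\ge(c-1)r^2\sigma-\frac{b}{r^2}(cF^2-\hat F^2)\ge(c-1)r^2\sigma-\frac{2bF}{r^2}H,
$$

where the second step uses $cF^2-2F\hat F+\hat F^2\ge0$. Along the metric profile, $d\ln\alpha/dr=2bF/r^2$. Therefore

$$
\frac{d}{dr}(\alpha H)\ge(c-1)\,\alpha\,r^2\sigma. \tag{B.2}
$$

The bounds $0\le\hat F\le F$ imply $(c-1)q\le\alpha H\le cq$. Eq. (3.1) implies $1+3\hat\alpha(\psi)\ge c$, which is equivalent to $\alpha(\psi)\ge1/(3\Lambda)$. Integrating Eq. (B.2) and dividing by $c-1$ gives Eq. (3.4).

## C Comparison of the Exterior Profiles

If $\hat\alpha$ is constant, a positive maximum of $\hat\psi-C\psi$ in vacuum would have Laplacian $\hat\alpha w(\hat\psi)-C\alpha w(\psi)>0$. This is impossible, which proves Eq. (3.5) without the factor 2.

For general $\hat\alpha$, suppose that Eq. (3.5) fails. Then $\hat\psi-2C\psi$ has a positive maximum at some $r_0>r_2$. Denoting values there by a subscript 0, we have

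$$
\hat\psi_0>2C\psi_0,\qquad \hat\psi_0'=2C\psi_0'.
$$

Move $r_2$ outwards to a radius below $r_0$ at which $\hat\psi=C\psi$. Set $s=\psi(r_2)$ and $t=\hat\psi(r_2)=Cs$, and define

$$
\zeta=\sqrt{t-\hat\psi},\qquad \kappa=\frac{\zeta_0}{s-\psi_0},\qquad \theta=\frac{t-\hat\psi_0}{t-C\psi_0}\in(0,1).
$$

These satisfy

$$
\kappa^2(s-\psi_0)=C\theta,\qquad \kappa^2\le C^2\frac{t-2C\psi_0}{(t-C\psi_0)^2}\le\frac{C^2}{t}. \tag{C.1}
$$

We shall prove that $\zeta'>\kappa|\psi'|$ on $(r_2,r_0]$. Integration then gives $\zeta_0>\kappa(s-\psi_0)=\zeta_0$, which is the required contradiction.

**Reformulation.** The inequality $\zeta'>\kappa|\psi'|$ is equivalent to $h\hat Q^2>Q^2$, where

$$
h(r)=\frac{\hat\alpha(\hat\psi)}{4\kappa^2(t-\hat\psi)\,\alpha(\psi)}.
$$

By concavity, $\hat\alpha(\ell)/(t-\ell)$ is non-decreasing for $\ell<t$. Hence $h$ is non-increasing in $r$. The relation between the derivatives at $r_0$ reads $Q_0^2=\theta^2h_0\hat Q_0^2$, so the inequality holds at $r_0$.

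By continuity, it remains to show the following. If $\zeta'\ge\kappa|\psi'|$ on $[r,r_0]$, with $r_2<r<r_0$, then the inequality is strict at $r$.

**Bounds on the profiles.** On $[r,r_0]$, put $x=\psi/s\in(0,1)$ and $L=C(2-x)\ge1$. The assumption integrates to $\zeta\le\kappa(s-\psi)$. With Eq. (C.1), this gives $\hat\psi\ge t-t(1-x)^2=L\psi$, and also

$$
\hat\psi-\hat\psi_0\ge\kappa^2(\psi-\psi_0)(2s-\psi-\psi_0)\ge\theta L(\psi-\psi_0).
$$

Since $\hat\psi_0\ge L\psi_0$ as well, we obtain $\hat\psi^2-\hat\psi_0^2\ge\theta L^2(\psi^2-\psi_0^2)$.

**Bounds on the potential.** Condition 2 says that $W$ is a convex function of $\psi^2$ that vanishes at the origin. Write $\Omega=W(\psi)-W(\psi_0)\ge0$. Comparing the slopes of chords gives

$$
W(\hat\psi)-W(\hat\psi_0)\ge\theta L^2\Omega,\qquad W(\hat\psi)\ge L^2W(\psi)\ge L^2\Omega.
$$

Combine these with weights $\theta^2$ and $1-\theta^2$. The minimum of $1-\theta^2+\theta^3$ on $[0,1]$ is $23/27$, so

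$$
\hat\Omega\equiv W(\hat\psi)-\theta^2W(\hat\psi_0)\ge\frac{23}{27}L^2\Omega. \tag{C.2}
$$

**Bound on $h$.** Eq. (3.1) at $r_0$ gives $1+3\hat\alpha(0)>2C$. Using Eq. (C.1) and the monotonicity of $\hat\alpha(\ell)/(t-\ell)$, we find

$$
4C^2h\ge\frac{t\,[1+3\hat\alpha(\psi)]}{t-\psi}\ge\frac{t}{t-\psi}+3\hat\alpha(0)\ge2C+\frac{x}{C-x}.
$$

Together with Eq. (C.2), this gives

$$
h\hat\Omega\ge\frac{23}{108}\,P\,\Omega,\qquad P=(2-x)^2\left(2C+\frac{x}{C-x}\right).
$$

For $x\le2/5$ one has $P\ge2(8/5)^2>5$. For $2/5\le x\le1$, the arithmetic-geometric mean inequality gives $P\ge(2-x)^2(2x+2\sqrt{2x})$. This function is log-concave, so its minimum is at an endpoint, and equals $2+2\sqrt2$. In both cases $P>108/23$. Hence $h\hat\Omega>\Omega$ on $[r,r_0)$.

**Conclusion.** Define the positive linear functional

$$
\langle f\rangle=2r^4f(r)+8\int_r^{r_0}\tilde r^3f(\tilde r)\,d\tilde r,\qquad \langle1\rangle=2r_0^4.
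$$

Integrating the identity in Eq. (A.2) by parts gives

$$
Q^2(r)=Q_0^2+\langle\Omega\rangle,\qquad \hat Q^2(r)=\hat Q_0^2+\langle W(\hat\psi)-W(\hat\psi_0)\rangle.
$$

The inequality in Eq. (A.2) reads $\hat Q_0^2\ge\langle W(\hat\psi_0)\rangle$. Applying it to the fraction $1-\theta^2$ of $\hat Q_0^2$ gives $\hat Q^2(r)\ge\theta^2\hat Q_0^2+\langle\hat\Omega\rangle$. Since $h$ is non-increasing and $\hat\Omega\ge0$,

$$
h(r)\hat Q^2(r)\ge Q_0^2+\langle h\hat\Omega\rangle>Q_0^2+\langle\Omega\rangle=Q^2(r).
$$

This is the strict inequality at $r$, and Eq. (3.5) follows.

## D The Extremal Family

Consider the functions of Sec. 3.3. The construction of App. A gives radial solutions for every $N\ge2$, since $\alpha'$ is bounded and $\chi(\psi_*)$ is finite. The estimates below hold for any such solution.

Put $Z=(1-\hat\psi/\psi_*)^{1/N}\in(0,1]$, so that $\hat\chi=N\psi_*(1-Z)/\sqrt a$. The Palatini equation becomes

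$$
\nabla^2Z=\frac{a}{N\psi_*}Z^{N-1}(\sigma-w).
$$

Fix $0<R_0<R_1<R$. For large $a$ one has $w\le\sigma(R_1)/2$, so $Z$ is subharmonic and non-decreasing on $[0,R_1]$. Integrating twice from $R_0$ to $R_1$, and using $Z\le1$, shows that $aZ(R_0)^{N-1}$ stays bounded. Thus $Z(R_0)\to0$.

Since $\hat\psi\le N\psi_*(1-Z)$, we have $\nabla^2(1-Z)\le(1-Z)/(aR^2)$ everywhere. Also, $1-Z$ is subharmonic outside the body. For $r>R$ the maximum principle gives

$$
[1-Z(R_0)]\,\frac{R_0}{r}\,e^{-(r-R_0)/(\sqrt a\,R)}\le1-Z(r)\le\frac Rr.
$$

Letting $a\to\infty$ and then $R_0\to R$ proves the first part of Eq. (3.9). For $N=2$ the limit is the familiar profile of a screened symmetron [10].

In the metric formalism $\chi$ is subharmonic outside the body, so $\chi\le\chi(\psi_*)R/r$. The relation $\alpha^{-1}=3+\hat\alpha^{-1}$ gives $\chi\ge\sqrt3\,\psi$ and $\chi(\psi_*)\le\sqrt3\,\psi_*+N\psi_*/\sqrt a$. This proves the second part.
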